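\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{R}^d/\mathbb{Z}^d}
\newcommand{\dn}[2]{\|#1\|_{\dot{H}_{-1}^{#2}}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\begin{center}
{\Large\textbf{Optimal smoothing inequalities for transport metrics\\ on compact manifolds}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
On an arbitrary compact Riemannian manifold and for all $1\le p\le\infty$, we bound the Wasserstein distance $W_p(\mu,\nu)$ by finitely many Fourier coefficients. The measure $\mu$ is bounded below and $\nu$ is arbitrary. The constants are uniform in $p$ if $\mu$ has bounded density, and otherwise a logarithmic loss is unavoidable. In nonnegative Ricci curvature, the dependence of the error term on $p$, the dimension and the density is optimal up to an absolute factor. The main tools are a comparison with a dual Sobolev norm that is sharp at $p=\infty$, and a positive kernel with finite spectrum. We also obtain the optimal order in $W_\infty$ for spherical designs and for badly approximable Kronecker sequences.
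\end{abstract}

\tableofcontents

\section{Introduction}

A smoothing inequality controls the distance between two probability measures by their Fourier coefficients below a frequency $L$, up to an error of order $1/L$. The model is the inequality of Berry \cite{BE} and Esseen \cite{ES} for the Kolmogorov metric on the line. This paper concerns the Wasserstein metrics $W_p$ on compact manifolds.

The case $p=1$ was treated by Grabner and Tichy \cite{GT} on the sphere, by Bobkov and Ledoux \cite{BL} on the torus and by Borda \cite{BOR1} on compact Lie groups. The case $p=2$ is due to Brown and Steinerberger \cite{BS} and Borda \cite{BOR2}, and dimension one to Graham \cite{GR}. Our starting point is the work of Borda and Cuenin \cite{BC}. For $\mu$ bounded below, they cover every finite $p$ on every compact manifold, with constants that tend to infinity with $p$. Their Fourier sums are finite only on tori, spheres and Lie groups. They reach $p=\infty$ on tori and on spheres of dimension at least $3$, using an infinite series and a lower bound on the $\nu$-measure of small balls. For empirical measures of $N$ points, Borda and Giannoni \cite{BG} pass from $p=\log N$ to $p=\infty$, which costs a power of $\log N$. When $\mu$ is the Lebesgue measure, $W_\infty$ has also been estimated for arbitrary $\nu$: by Sodin and Tsirelson \cite{ST} through vector fields on $\mathbb{R}^d$, building on Laczkovich \cite{LA}, and by Shu and Wang \cite{SW} through Riesz potentials on the torus.

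We prove a single inequality for all $1\le p\le\infty$ and all compact manifolds, with a finite sum and no hypothesis on $\nu$. One might hope for an error $O(1/L)$, uniformly in $p$, whenever $\mu$ is bounded below. This turns out to be false. In nonnegative Ricci curvature, if the density of $\mu$ lies between $c$ and $\kappa$, the correct error term is
\[ \frac{d+\min\{p,\log(\kappa/c)\}}{L} \]
up to an absolute factor. We also show that spherical $t$-designs are within $9d/t$ of the uniform measure in $W_\infty$, and we answer a question of Borda and Giannoni on Kronecker sequences.

As in \cite{BC}, we smooth the measures and then compare $W_p$ with a dual Sobolev norm. Section \ref{approach} supplies new tools for both steps. Lemma \ref{comparison} replaces the factor $p$ in the comparison of Peyre \cite{PEY} and Ledoux \cite{LE} by a factor bounded in $p$. Lemma \ref{kernel} constructs a positive kernel with finite spectrum on any compact manifold; Gariboldi and Gigante \cite{GG} had constructed almost positive kernels and left the existence of nonnegative ones open. Lemma \ref{truncation} removes the tails of this kernel. The results are stated in Section \ref{results} and proved in Section \ref{proofs}.

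We mostly use the notation of \cite{BC}. Throughout, $M$ is a compact, connected, smooth Riemannian manifold without boundary, of dimension $d\ge1$, with distance $\rho$, diameter $D$ and closed balls $B(x,r)$. The normalized volume is $\Vol$; we abbreviate $\mathrm{d}\Vol(x)$ to $\mathrm{d}x$ and use this measure for the norms $\|\cdot\|_p$. We assume that the Ricci curvature is at least $-(d-1)A$, where $A\ge0$, and set
\[ n=d+d(d-1)AD^2 . \]
Thus $n=d$ for flat tori, spheres and Lie groups with a bi-invariant metric. Let $\phi_k$ be an orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $0=\Lambda_0<\Lambda_1\le\cdots$, and let $P_t(x,y)$ be the heat kernel. For $\mu$ in the set $\mathcal{P}(M)$ of Borel probability measures, put $\widehat\mu(k)=\int\overline{\phi_k}\dd\mu$ and
\[ \kappa_L(\mu)=\sup_{x\in M}\frac{\mu(B(x,1/L))}{\Vol(B(x,1/L))} . \]
For a kernel $K$, we write $K*\mu$ both for the function $\int K(\cdot,y)\dd\mu(y)$ and for the measure with this density.

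The distance $W_p(\mu,\nu)$ is the infimum of $\|\rho\|_{L^p(\vartheta)}$ over the couplings $\vartheta$ of $\mu$ and $\nu$. It increases to $W_\infty(\mu,\nu)$ as $p\to\infty$ \cite{GS}. We always let $1/p+1/q=1$ and $q_0=\min\{q,2\}$. For a signed measure $\sigma$ of total mass zero,
\[ \dn{\sigma}{p}=\sup\left\{\Big|\int f\dd\sigma\Big| : f\textrm{ Lipschitz},\ \|\nabla f\|_q\le1\right\}. \]
The letter $C$ denotes positive absolute constants, which may change from line to line.

\section{Main results}\label{results}

In Theorems \ref{torus}--\ref{sobolev} we assume $c>0$ if $p>1$. For $p=1$ the value $c=0$ is allowed, with $\log(\kappa_L(\mu)/c)=\infty$ and $c^{-1/q}=1$. For $p>1$ no bound by a norm of $\mu-\nu$ is possible without a lower bound on the density \cite{NB}.

\subsection{A smoothing inequality on the torus}

On the torus we index the Fourier coefficients by $k\in\mathbb{Z}^d$, with $\phi_k(x)=e^{2\pi i\langle k,x\rangle}$.

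\begin{thm}\label{torus} Let $\mu,\nu\in\mathcal{P}(\T)$ with $\mu\ge c\Vol$. For all $1\le p\le\infty$ and $L>0$,
\[ W_p(\mu,\nu)\le\frac{C_1}{L}+C_2\Bigg(\sum_{0<2\pi|k|<L}\frac{|\widehat\mu(k)-\widehat\nu(k)|^{q_0}}{(2\pi|k|)^{q_0}}\Bigg)^{1/q_0}, \]
where $C_1=C(d+\min\{p,\log(\kappa_L(\mu)/c)\})$ and $C_2=\min\{p,d+1\}c^{-1/q}$.
\end{thm}

In particular, every $\nu\in\mathcal{P}(\T)$ satisfies the Erd\H{o}s--Tur\'an type inequality
\[ W_\infty(\Vol,\nu)\le\frac{Cd}{L}+(d+1)\sum_{0<2\pi|k|<L}\frac{|\widehat\nu(k)|}{2\pi|k|} . \]

\subsection{Smoothing inequalities on compact Riemannian manifolds}

Partition $\{k:0<\Lambda_k<L^2\}$ into nonempty blocks $I_j$ in any way, and let
\[ \beta_j=\sup_{x\in M}\sum_{k\in I_j}\frac{|\nabla\phi_k(x)|^2}{\Lambda_k} . \]

\begin{thm}\label{manifold} Let $\mu,\nu\in\mathcal{P}(M)$ with $\mu\ge c\Vol$. For all $1\le p\le\infty$ and $L>0$,
\[ W_p(\mu,\nu)\le\frac{C_1}{L}+C_2\Bigg(\sum_j\beta_j\bigg(\sum_{k\in I_j}\frac{|\widehat\mu(k)-\widehat\nu(k)|^2}{\beta_j\Lambda_k}\bigg)^{q_0/2}\Bigg)^{1/q_0}, \]
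where $C_1=C(n+\min\{p,\log(\kappa_L(\mu)/c)\})$ and $C_2=\min\{p,n+1\}c^{-1/q}$.
\end{thm}

Suppose that the functions in a block span a subspace of an eigenspace which is invariant under a transitive group of isometries. Then the sum defining $\beta_j$ is an invariant function of $x$, hence equal to its mean $|I_j|$. We may therefore take $\beta_j=1$ on the torus, which gives Theorem \ref{torus}. On a compact Lie group we may take $\beta_j=d_\pi^2$ for the block of an irreducible representation of dimension $d_\pi$. On a homogeneous space we may take the dimensions of the eigenspaces. On any $M$, the block $\ell\le\Lambda_k^{1/2}<\ell+1$ has $\beta_j\ll_M(\ell+1)^{d-1}$ by \cite{XU}. These are the weights that appear in \cite{BC}. Thus Theorem \ref{manifold} contains the inequalities of \cite{BC} for finite $p$, up to the values of the constants (take $L=t^{-1/2}$ for the heat kernel versions). The Riesz transform constants of \cite{BC} are no longer needed.

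If $\mu\le\kappa\Vol$, then $\kappa_L(\mu)\le\kappa$, so $C_1$ and $C_2$ are bounded uniformly in $p$ and $L$. For any $\mu$, volume comparison gives $\kappa_L(\mu)\le\max\{1,DL\}^n$, so $C_1$ grows at most like $\log L$.

We deduce Theorem \ref{manifold} from a stronger statement, which retains the phases of the coefficients. For $L>0$ and an integer $m\ge n+1$, Lemma \ref{kernel} provides a strictly positive kernel
\begin{equation}\label{Kform}
K_{L,m}(x,y)=\sum_{\Lambda_k<L^2}F(\Lambda_k^{1/2})\phi_k(x)\overline{\phi_k(y)},\qquad 0\le F\le1,\quad F(0)=1 .
\end{equation}

\begin{thm}\label{sobolev} Let $K=K_{L,m}$, let $1\le p\le\infty$, and let $\mu,\nu\in\mathcal{P}(M)$. Assume that $K*\mu\ge c$, which holds if $\mu\ge c\Vol$, and that $m\ge\min\{p,\log(\kappa_L(\mu)/c)\}$. Then
\[ W_p(\mu,\nu)\le\frac{Cm}{L}+\frac{\min\{p,n+1\}}{c^{1/q}}\dn{K*(\mu-\nu)}{p} . \]
\end{thm}

\subsection{Optimality}

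\begin{thm}\label{optimal} Let $1\le p\le\infty$.
\begin{enumerate}[(i)]
\item On any $M$ and for all large $L$, there is a finitely supported $\nu\in\mathcal{P}(M)$ with $\widehat\nu(k)=0$ for $0<\Lambda_k<L^2$ and $W_p(\Vol,\nu)\ge d/(6L)$.
\item Let $0<c\le1/2$, $\kappa\ge2$, $\kappa/c\ge1280$ and $L\ge\kappa\log(\kappa/c)$. There are $\mu,\nu\in\mathcal{P}(\T)$ with $c\Vol\le\mu\le\kappa\Vol$ and $\widehat\mu(k)=\widehat\nu(k)$ for $|k|\le L$, such that
\[ W_p(\mu,\nu)\ge\frac{\min\{p,\log(\kappa/c)\}}{CL} . \]
\item Let $0<c\le1$. There are distinct $\mu,\nu\in\mathcal{P}(\T)$ with $c\Vol\le\mu\le2\Vol$ such that
\[ W_p(\mu,\nu)\ge\frac{\min\{p,d\}}{2e\,c^{1/q}}\dn{\mu-\nu}{p},\qquad W_\infty(\mu,\nu)\ge\frac dc\dn{\mu-\nu}{\infty} . \]
\end{enumerate}
\end{thm}

Parts (i) and (ii) show that $C_1$ in Theorem \ref{torus} is optimal up to an absolute factor, whatever the value of $C_2$. Taking $c=1/2$ and $\kappa=\sqrt L$ shows that a factor $\log L$ is necessary in $W_\infty$ if $\mu$ is only bounded below. On the torus, convolution with $K$ does not increase the dual norm. Hence (iii), with $L\to\infty$, shows that the second constant in Theorem \ref{sobolev} is also optimal up to an absolute factor, and that at $p=\infty$ it cannot be lowered from $(d+1)/c$ to less than $d/c$.

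We do not determine the best numerical value of $C$ or the optimal dependence on $A$. Part (iii) concerns Theorem \ref{sobolev}, and we do not claim that $C_2$ is optimal for the Fourier sums.

At $p=\infty$, Theorem \ref{sobolev} gives the right order for every individual $\nu$. This is a spectral analogue on manifolds of the theorem of Sodin and Tsirelson \cite{ST}.

\begin{thm}\label{reverse} Let $\mu,\nu\in\mathcal{P}(M)$ with $c\Vol\le\mu\le\kappa\Vol$, where $c>0$, and let $m=\lceil n+1+\log(\kappa/c)\rceil$. Then
\[ W_\infty(\mu,\nu)\asymp\inf_{L>0}\left(\frac1L+\dn{K_{L,m}*(\mu-\nu)}{\infty}\right), \]
with implied constants depending only on $n$, $c$ and $\kappa$.
\end{thm}

\subsection{Applications to spherical designs and Kronecker sequences}

A finite subset of $\mathbb{S}^d$ is a spherical $t$-design if its empirical measure $\nu$ agrees with $\Vol$ on all polynomials of degree at most $t$. For finite $p$, \cite[Corollary 9]{BC} gives $W_p(\nu,\Vol)\le14d\max\{d\log(100d),p\}/t$. Theorem \ref{manifold} improves this to $Cd/t$ for all $p\le\infty$, and a direct argument gives an explicit constant. For the covering radius, which is at most $W_\infty(\nu,\Vol)$, a bound of this order is known \cite{FL}.

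\begin{thm}\label{design} Let $d\ge2$. If a finitely supported $\nu\in\mathcal{P}(\mathbb{S}^d)$ agrees with $\Vol$ on all polynomials of degree at most $t$, then
\[ W_\infty(\nu,\Vol)\le\frac{9d}{t+1} . \]
For all $t\ge t_0(d)$ there is a spherical $t$-design with $W_1(\nu,\Vol)\ge d/(7t)$.
\end{thm}

Write $\|\cdot\|$ for the distance to the nearest integer point. A vector $\alpha\in\mathbb{R}^d$ is badly approximable if $\|\langle k,\alpha\rangle\|\gg|k|^{-d}$ for $k\in\mathbb{Z}^d\setminus\{0\}$. Let $\nu_N=N^{-1}\sum_{j=1}^N\delta_{j\alpha}\in\mathcal{P}(\T)$. For such $\alpha$ and $d\ge2$, Borda and Giannoni \cite[Theorem 1]{BG} proved $W_\infty(\nu_N,\Vol)\ll(\log N)^{(d+1)/(2d)}N^{-1/d}$, and left open whether the logarithm is needed. It is not.

\begin{thm}\label{kronecker} If $d\ge2$ and $\alpha\in\mathbb{R}^d$ is badly approximable, then $W_\infty(\nu_N,\Vol)\ll_\alpha N^{-1/d}$.
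\end{thm}

No measure supported on $N$ points achieves a smaller order, since balls of radius $W_\infty$ around these points must cover the torus.

\section{Approach}\label{approach}

\subsection{Consequences of the curvature bound}

Fix $y\in M$ and use polar coordinates $x=\exp_y(s\theta)$, where $s$ is less than the cut distance $\tau(\theta)$. Write $\mathrm{d}x=J(s,\theta)\dd s\dd\theta$. Bishop's comparison theorem gives $\partial_s\log J\le(d-1)\sqrt A\coth(\sqrt As)\le(n-1)/s$. Consequently
\begin{equation}\label{bishop}
s^{1-n}J(s,\theta)\textrm{ is nonincreasing},\qquad\Vol(B(y,as))\le a^n\Vol(B(y,s))\quad(a\ge1).
\end{equation}
Let $\rho=\rho(\cdot,y)$, let $\varphi\ge0$ be Lipschitz and let $a\ge1$. The integral of $\partial_s(\varphi s^aJ)$ along each ray is nonnegative, so
\begin{equation}\label{laplace}
-\int\rho^a\langle\nabla\varphi,\nabla\rho\rangle\dd x\le(n+a-1)\int\varphi\rho^{a-1}\dd x .
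\end{equation}
With $\varphi=P_s(\cdot,y)$ and $a=2k-1$, this gives $\partial_s\int P_s\rho^{2k}\le2k(n+2k-2)\int P_s\rho^{2k-2}$. By induction, as in \cite[Lemma 16]{BC},
\begin{equation}\label{moments}
\int P_s(x,y)\rho(x,y)^{2k}\dd x\le\big(2s(n+2k-2)\big)^k,\qquad k=1,2,\ldots
\end{equation}

The Harnack inequality of Li and Yau \cite{LY}, with parameter $2$, states that for $0<s<s'$,
\[ P_s(x,y)\le\Big(\frac{s'}{s}\Big)^d\exp\left(\frac{\rho(x,x')^2}{2(s'-s)}+2d(d-1)A(s'-s)\right)P_{s'}(x',y). \]
We use it in the form
\begin{equation}\label{harnack}
P_s(x,y)\le e^{3n}\Big(\frac{s'}{s}\Big)^n\exp\left(\frac{\rho(x,x')^2}{s'-s}\right)P_{s'}(x',y).
\end{equation}
This is immediate if $s'-s\le D^2$. Otherwise, compare $P_s(x,y)$ with $\min P_{s+D^2}(\cdot,y)$, and use that this minimum is nondecreasing in time.

\subsection{Comparison with the dual Sobolev norm}

\begin{lem}\label{comparison} Let $\mu,\nu\in\mathcal{P}(M)$ with $\mu\ge c\Vol$, where $c>0$. For all $1\le p\le\infty$,
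\[ W_p(\mu,\nu)\le\frac{\min\{p,n^{1/q}\}}{c^{1/q}}\dn{\mu-\nu}{p} . \]
\end{lem}

The bound with the factor $p$ is Ledoux's \cite{LE}, in the form of \cite[Lemma 13]{BC}. We prove the bound with $n^{1/q}$. The argument is a monotonicity formula in the spirit of Kneser's lemma on parallel sets \cite{KN}, applied to the usual entropic regularization of the Hopf--Lax formula.

\begin{proof} The case $p=1$ is Kantorovich duality and needs no assumption on $\mu$. The dual norm is nondecreasing in $p$, so the case $p=\infty$ follows by a limit. Let $1<p<\infty$, and assume that $\NN=\dn{\mu-\nu}{p}$ is finite.

Fix a continuous function $f$, points $y_1,\ldots,y_N$ and $\varepsilon>0$. Let $\rho_i=\rho(\cdot,y_i)$ and $e_i=\nabla\rho_i$, a unit vector almost everywhere. For $\alpha>0$ put
\[ U_\alpha=-\varepsilon\log\sum_{i=1}^Ne^{-(f(y_i)+\alpha\rho_i^p)/\varepsilon},\qquad\pi_i=e^{(U_\alpha-f(y_i)-\alpha\rho_i^p)/\varepsilon} . \]
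At each point of $M$, $(\pi_i)$ is a probability vector. Write $\mathbb{E}$, $\mathrm{Var}$ and $\mathrm{Cov}$ for the corresponding operations in the index $i$. Differentiation gives
\begin{gather*}
\partial_\alpha U_\alpha=\mathbb{E}(\rho^p),\qquad\partial_\alpha^2U_\alpha=-\frac{\mathrm{Var}(\rho^p)}{\varepsilon},\qquad\nabla U_\alpha=\alpha p\,\mathbb{E}(\rho^{p-1}e),\\
\nabla\pi_i=-\frac{\alpha p}{\varepsilon}\pi_i\big(\rho_i^{p-1}e_i-\mathbb{E}(\rho^{p-1}e)\big).
\end{gather*}
Let $E(\alpha)=\int\mathbb{E}(\rho^p)\dd x$. Apply \eqref{laplace} with $y=y_i$, $\varphi=\pi_i$ and $a=p+1$, and sum over $i$:
\begin{equation}\label{cov}
\frac{\alpha p}{\varepsilon}\int\mathrm{Cov}(\rho^{p-1}e,\rho^{p+1}e)\dd x\le(n+p)E(\alpha).
\end{equation}
For $a\ge b\ge0$ and unit vectors $e,e'$,
\[ \langle a^{p-1}e-b^{p-1}e',a^{p+1}e-b^{p+1}e'\rangle\ge(a^{p-1}-b^{p-1})(a^{p+1}-b^{p+1})\ge\frac{p^2-1}{p^2}(a^p-b^p)^2 . \]
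The last step is the Cauchy--Schwarz inequality $(\int_b^as^{p-1}\dd s)^2\le\int_b^as^{p-2}\dd s\int_b^as^p\dd s$. Averaging over pairs of indices shows that the covariance in \eqref{cov} is at least $(1-p^{-2})\mathrm{Var}(\rho^p)$. Therefore
\[ -\alpha E'(\alpha)\le\zeta E(\alpha),\qquad\zeta=\frac{p(n+p)}{p^2-1}>1, \]
so $\alpha^\zeta E(\alpha)$ is nondecreasing.

Let $E_0=E(1/p)$ and $\alpha>1/p$. Since $U_\alpha\ge U_{1/p}$ and $\mu\ge c\Vol$,
\[ \int(U_\alpha-U_{1/p})\dd\mu\ge c\int_{1/p}^\alpha E(s)\dd s\ge\frac{c_\alpha}{q}E_0,\qquad c_\alpha=qc\int_{1/p}^\alpha(ps)^{-\zeta}\dd s . \]
Jensen's inequality gives $\|\nabla U_{1/p}\|_q^q\le E_0$. Hence, by Young's inequality,
\[ \int U_{1/p}\dd\nu-\int U_\alpha\dd\mu\le\NN E_0^{1/q}-\frac{c_\alpha}{q}E_0\le\frac{\NN^p}{p\,c_\alpha^{p-1}} . \]
Now let $y_1,y_2,\ldots$ be dense, and let $N\to\infty$ with $\varepsilon=1/N$. Then $U_\alpha$ converges uniformly to $f_\alpha=\min_y(f(y)+\alpha\rho(\cdot,y)^p)$, and $f_\alpha\le f$. As $\alpha\to\infty$, we have $c_\alpha\to c(p+1)/(pn+1)\ge c/n$. Thus
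\[ \int f_{1/p}\dd\nu-\int f\dd\mu\le\frac1p\Big(\frac nc\Big)^{p-1}\NN^p . \]
By Kantorovich duality \cite[Theorem 5.10]{VI}, the supremum of the left side over $f$ is $W_p(\mu,\nu)^p/p$.
\end{proof}

\begin{remark} If $A=0$, the constant at $p=\infty$ is $d/c$, which is exactly sharp by Theorem \ref{optimal}(iii). Using Lemma \ref{comparison} in place of \cite[Lemma 13]{BC} also removes the hypothesis on $\nu$ from \cite[Theorems 3 and 8]{BC}, with $d/c$ as the constant in front of the series.
\end{remark}

\subsection{A positive kernel with finite spectrum}

Fix $L>0$ and an integer $m\ge n+1$. With an absolute constant $\gamma\ge1$ to be chosen, let
\[ t=\frac{\gamma m}{L^2},\quad r=\sqrt{mt}=\frac{\sqrt\gamma\,m}{L},\quad\omega(x,y)=1+\frac{\rho(x,y)}{r},\quad V(x)=\Vol(B(x,r)). \]
The triangle inequality and \eqref{bishop} give
\begin{equation}\label{omega}
\omega(x,z)\le\omega(x,y)\omega(y,z),\quad V(x)\le\omega(x,y)^mV(y),\quad\int\omega(x,y)^{-2m}\dd x\le2V(y).
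\end{equation}
For the last bound, integrate $\Vol\{\omega(\cdot,y)\le s\}\le s^mV(y)$ against $2ms^{-2m-1}\dd s$ on $[1,\infty)$.

\begin{lem}\label{kernel} If $\gamma$ is large enough, there is a symmetric kernel $K=K_{L,m}$ of the form \eqref{Kform} such that
\begin{equation}\label{Kbounds}
\frac{C^{-m}}{V(y)}\omega(x,y)^{-10m}\le K(x,y)\le\frac{C^m}{V(y)}\omega(x,y)^{-6m} .
\end{equation}
\end{lem}

We mix heat kernels to obtain a kernel with polynomial tails, and show that its high frequencies are pointwise smaller than these tails. The high frequencies are estimated by the wave equation method of Cheeger, Gromov and Taylor \cite{CGT}.

\begin{proof} In this proof the constants $C$ do not depend on $\gamma$, and $\omega=\omega(x,y)$.

Let $s\ge t/4$, and let $1\le k\le7m$ be an integer. For $z\in B(x,r)$, \eqref{harnack} gives $P_s(x,y)\le C^mP_{2s}(z,y)$, and $\omega\le2\omega(z,y)$. Integrating over $z$ and using \eqref{moments}, we get $V(x)\omega^{2k}P_s(x,y)\le C^m(s/t)^k$. By symmetry,
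\begin{equation}\label{upper}
P_s(x,y)\le\frac{C^m}{V(y)}\Big(\frac st\Big)^k\omega^{-2k} .
\end{equation}
Next let $s\ge2t\omega^2$. For $z\in B(y,2r)$ we have $\rho(z,x)^2/(s-t)\le4m$, so \eqref{harnack} gives $P_t(z,y)\le C^m(s/t)^mP_s(x,y)$. By \eqref{moments} with $k=1$, the integral of $P_t(\cdot,y)$ over $B(y,2r)$ is at least $1/2$. Therefore
\begin{equation}\label{lower}
P_s(x,y)\ge\frac{C^{-m}}{V(y)}\Big(\frac ts\Big)^m .
\end{equation}
Let $\eta$ be the probability measure $4mt^{4m}s^{-4m-1}\dd s$ on $[t,\infty)$, and let $G=\int P_s\dd\eta(s)$. Use \eqref{upper} with $k=3m$, and \eqref{lower} on $[2t\omega^2,4t\omega^2]$. This shows that $G$ satisfies both bounds in \eqref{Kbounds}.

Put $b=12m$ and $\delta=L/(4b+4)$. Let $\chi$ be the convolution of $\mathds{1}_{[-3L/4,3L/4]}$ with $b+1$ copies of the uniform density on $[-\delta,\delta]$. It is even, takes values in $[0,1]$, equals $1$ on $[-L/2,L/2]$ and vanishes outside $(-L,L)$. Moreover, $|\chi^{(j)}|\le\delta^{-j}$ for $j\le b$. Define $K$ by \eqref{Kform} with
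\[ F(\lambda)=\chi(\lambda)\int e^{-s\lambda^2}\dd\eta(s). \]
It suffices to prove $|G-K|\le G/2$. With $g_x=P_{t/4}(x,\cdot)$, we have
\[ (G-K)(x,y)=\langle\Phi(\sqrt{-\Delta})g_x,g_y\rangle,\quad\Phi=(1-\chi)h,\quad h(\lambda)=\int e^{-(s-t/2)\lambda^2}\dd\eta(s). \]
For real $|\lambda|\ge L/2$ and complex $|z-\lambda|\le L/8$, we have $\mathrm{Re}\,z^2\ge\lambda^2/2$. Cauchy's estimate gives $|h^{(j)}(\lambda)|\le j!(8/L)^je^{-t\lambda^2/4}$. Put $\varepsilon=e^{-\gamma m/32}$, so that $e^{-t\lambda^2/4}\le\varepsilon e^{-t\lambda^2/8}$ on the support of $\Phi$. By the Leibniz rule and $m/L\le r$,
\[ \sup|\Phi|\le\varepsilon,\qquad\int_{\mathbb{R}}|\Phi^{(b)}(\lambda)|\dd\lambda\le C^m\varepsilon r^{b-1} . \]
Hence the Fourier transform of $\Phi$ satisfies $|\widehat\Phi(s)|\le C^m\varepsilon r^{b-1}|s|^{-b}$. Now
\[ \Phi(\sqrt{-\Delta})=\frac1{2\pi}\int_{\mathbb{R}}\widehat\Phi(s)\cos(s\sqrt{-\Delta})\dd s, \]
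and $\cos(s\sqrt{-\Delta})$ is a contraction on $L^2$ that enlarges supports by at most $|s|$ \cite{CGT}. So if the supports of $u_1$ and $u_2$ are at distance at least $\ell\ge0$, then
\begin{equation}\label{wave}
|\langle\Phi(\sqrt{-\Delta})u_1,u_2\rangle|\le C^m\varepsilon(1+\ell/r)^{1-b}\|u_1\|_2\|u_2\|_2 .
\end{equation}
By \eqref{upper} with $k=7m$ and \eqref{omega}, we have $\|g_x\,\omega(x,\cdot)^b\|_2^2\le C^m/V(x)$. Split $g_x$ into its restriction to $B(x,\rho(x,y)/3)$ and a remainder. The remainder has norm at most $C^m\omega^{-b}V(x)^{-1/2}$. Split $g_y$ in the same way around $y$. Apply \eqref{wave} with $\ell=\rho(x,y)/3$ to the two restrictions, and with $\ell=0$ to the other three pairs. The result is
\[ |(G-K)(x,y)|\le\frac{C^m\varepsilon\,\omega^{1-b}}{\sqrt{V(x)V(y)}}\le\frac{C^m\varepsilon}{V(y)}\omega^{-10m}\le C^me^{-\gamma m/32}G(x,y). \]
This is at most $G(x,y)/2$ when $\gamma$ is a large absolute constant.
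\end{proof}

We now fix such a $\gamma$, so that $m/L\le r\le Cm/L$. The kernel $K$ has integral $1$ in each variable, and by \eqref{Kbounds} and \eqref{omega},
\begin{equation}\label{Kmoment}
\int K(x,y)\omega(x,y)^{3m}\dd x\le C^m .
\end{equation}

\subsection{Smoothing procedure}

For large $p$ the tails of $K$ have to be removed. We control the resulting error by the weight
\[ w(x,y)=\frac{\omega(x,y)^{-3m}}{V(x)} . \]
By \eqref{omega}, its integral in either variable is at most $2$.

\begin{lem}\label{weight} For all $\mu,\nu\in\mathcal{P}(M)$ and $1\le p\le\infty$,
\[ w*\mu\le C^m\kappa_L(\mu),\qquad\|w*\nu\|_p\le C^m\left(\kappa_L(\mu)+\frac1r\dn{K*(\mu-\nu)}{p}\right). \]
\end{lem}

\begin{proof} Write $B_y=B(y,1/L)$. For $z\in B_y$ we have $w(x,y)\le2^{3m}w(x,z)$ and $\Vol(B_z)\le2^m\Vol(B_y)$. Thus
\[ w(x,y)\le2^{4m}\int_{B_y}\frac{w(x,z)}{\Vol(B_z)}\dd z, \]
and integration against $\mathrm{d}\mu(y)$ proves the first claim.

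The ratio $w(x,z)/w(x,y)$ lies between $\omega(z,y)^{-3m}$ and $\omega(z,y)^{3m}$. By \eqref{Kmoment} and Jensen's inequality,
\[ C^{-m}w(x,y)\le\int w(x,z)K(z,y)\dd z\le C^mw(x,y). \]
With $\sigma=K*(\mu-\nu)$, it follows that
\[ w*\nu\le C^m\,w*(K*\nu)\le C^m(w*\mu+|w*\sigma|). \]
For a bounded function $g$, let $f(y)=\int g(x)w(x,y)\dd x$. Since $|\nabla_yw|\le3mw/r$, Schur's test gives $\|\nabla f\|_q\le6m\|g\|_q/r$. As $\int g\cdot(w*\sigma)\dd x=\int f\dd\sigma$, duality yields $\|w*\sigma\|_p\le(6m/r)\dn{\sigma}{p}$.
\end{proof}

Let $a\ge1$ and $R=ar$. For $x=\exp_y(s\theta)$ outside the cut locus of $y$, let $T(x,y)=\exp_y(\min\{s,R\}\theta)$. For $\nu\in\mathcal{P}(M)$, let $\nu^R$ be the image of $K(x,y)\dd x\dd\nu(y)$ under $T$.

\begin{lem}\label{truncation} We have $W_\infty(\nu,\nu^R)\le R$ and $\nu^R\ge(K*\nu-(C/a)^mw*\nu)\Vol$. For all $1\le p\le\infty$,
\[ \dn{K*\nu-\nu^R}{p}\le(C/a)^m\,r\,\|w*\nu\|_p . \]
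\end{lem}

\begin{proof} The first claim holds because $\rho(T(x,y),y)\le R$. For the second, note that $T(x,y)=x$ if $\rho(x,y)\le R$. If $\rho(x,y)>R$, then \eqref{Kbounds} and \eqref{omega} give $K(x,y)\le(C/a)^mw(x,y)$.

Let $f$ be Lipschitz. Fix $y$ and write $z_s=\exp_y(s\theta)$. Integrating $|\nabla f|$ along rays, we get
\[ \int K(x,y)|f(x)-f(T(x,y))|\dd x\le\iint_{R<s<\tau(\theta)}|\nabla f(z_s)|\int_s^{\tau(\theta)}K(z_u,y)J(u,\theta)\dd u\dd s\dd\theta . \]
By \eqref{bishop} and \eqref{Kbounds}, the inner integral is at most
\[ \frac{C^mJ(s,\theta)}{V(y)}\int_s^\infty\Big(\frac ur\Big)^{-6m}\Big(\frac us\Big)^{m-1}\dd u\le\frac{C^mrJ(s,\theta)}{V(y)}\Big(\frac sr\Big)^{1-6m} . \]
Here $s/r\ge\omega(z_s,y)/2$ and $\omega(z_s,y)\ge a$. By \eqref{omega}, the last expression is at most $(C/a)^mr\,w(z_s,y)J(s,\theta)$. Integration against $\mathrm{d}\nu(y)$ gives
\[ \Big|\int f\dd(K*\nu-\nu^R)\Big|\le(C/a)^mr\int|\nabla f|\,(w*\nu)\dd x, \]
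and H\"older's inequality completes the proof.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Compact Riemannian manifolds}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{sobolev}}}] Let $\NN=\dn{K*(\mu-\nu)}{p}$ and $\kappa=\kappa_L(\mu)$. Note that $c\le1$.

Suppose first that $p\le m$. The coupling $K(x,y)\dd x\dd\nu(y)$ and \eqref{Kmoment} give $W_p(\nu,K*\nu)\le W_m(\nu,K*\nu)\le Cr$, and the same holds for $\mu$. The claim follows from the triangle inequality and Lemma \ref{comparison}, applied to $K*\mu$ and $K*\nu$.

Now suppose that $p>m$. Then $\kappa\le ce^m$ and $\min\{p,n+1\}=n+1$. By Lemmas \ref{weight} and \ref{truncation}, a large absolute constant $a$ ensures that
\begin{align*}
\mu^R&\ge(c-e^{-3m}\kappa)\Vol\ge c(1-e^{-2m})\Vol,\\
\dn{\mu^R-\nu^R}{p}&\le\NN+e^{-3m}(r\kappa+\NN)\le(1+e^{-3m})\NN+ce^{-2m}r .
\end{align*}
Lemma \ref{comparison}, applied to $\mu^R$ and $\nu^R$, gives
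\[ W_p(\mu,\nu)\le2R+\frac{n\big((1+e^{-3m})\NN+ce^{-2m}r\big)}{(1-e^{-2m})c^{1/q}}\le(2a+1)r+\frac{n+1}{c^{1/q}}\NN, \]
where the last step uses $m\ge n+1\ge2$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorems \ref{torus} and \ref{manifold}}}] Apply Theorem \ref{sobolev} with
\[ m=\lceil n+1+\min\{p,\log(\kappa_L(\mu)/c)\}\rceil . \]
Let $\sigma_k=F(\Lambda_k^{1/2})(\widehat\mu(k)-\widehat\nu(k))$ and $v=\sum_{0<\Lambda_k<L^2}\sigma_k\nabla\phi_k/\Lambda_k$. Green's formula gives $\int f\dd(K*(\mu-\nu))=\int\langle\nabla f,v\rangle\dd x$. So the dual norm is at most $\|v\|_{p_0}$, where $p_0=\max\{p,2\}$.

For $\xi=(\xi_j)$ with $\xi_j\in\mathbb{C}^{I_j}$, consider the vector field
\[ S\xi=\sum_j\beta_j^{1/2}\sum_{k\in I_j}\xi_{j,k}\frac{\nabla\phi_k}{\Lambda_k^{1/2}} . \]
Orthonormality gives $\|S\xi\|_2^2=\sum_j\beta_j|\xi_j|^2$, and the Cauchy--Schwarz inequality gives $\|S\xi\|_\infty\le\sum_j\beta_j|\xi_j|$. Identify vector fields with $\mathbb{C}^d$-valued functions through a measurable orthonormal frame. The Riesz--Thorin theorem for Hilbert space-valued functions \cite{HNVW} yields $\|S\xi\|_{p_0}\le(\sum_j\beta_j|\xi_j|^{q_0})^{1/q_0}$. Take $\xi_{j,k}=\sigma_k/(\beta_j\Lambda_k)^{1/2}$ and use $0\le F\le1$. This proves Theorem \ref{manifold}. Theorem \ref{torus} is the case of one-element blocks on the torus.
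\end{proof}

\subsection{Optimality}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{optimal}}}] (i) Let $N=\#\{k\ge0:\Lambda_k<L^2\}$. By Carath\'eodory's theorem, applied to a real eigenbasis, some $\nu$ with at most $N$ atoms has the required coefficients. Let $v_d$ be the volume of the Euclidean unit ball, and put $s_0=2\pi v_d^{-2/d}/L$. From $\Gamma(x+1)\ge(x/e)^x$ we get $s_0\ge d/(eL)$.

By Weyl's law, $N\sim v_d(L/2\pi)^d$ times the Riemannian volume of $M$. So for $s\le s_0$, the $s$-neighbourhood of the atoms has $\Vol$-measure at most $(1+o(1))(s/s_0)^d$ as $L\to\infty$. Therefore
\[ W_1(\Vol,\nu)\ge\int\rho(x,\mathrm{supp}\,\nu)\dd x\ge(1-o(1))\frac{d}{d+1}s_0\ge(1-o(1))\frac{d}{2eL}, \]
and $2e<6$.

(ii) Let
\[ \ell=\left\lfloor\min\left\{p,\frac{\log(\kappa/(8c))}{\log160}\right\}\right\rfloor\ge1,\qquad Q=\lfloor\kappa\rfloor,\qquad N=12\ell Q . \]
The Fej\'er kernel $\Psi(x)=(\sin(\pi Qx)/(Q\sin(\pi x)))^2$ has degree $Q-1$ and mean $1/Q$. It satisfies $\Psi\le1$, and $\Psi(i/N)\ge0.97$ for integers $|i|\le\ell$. The nodes $s_i=\sin(2\pi Qi/N)$, $|i|\le\ell$, lie in $[-1/2,1/2]$ and satisfy $|s_i-s_j|\ge|i-j|/(3\ell)$. Let $P$ be the polynomial of degree at most $2\ell$ with $P(s_i)=(-1)^i/\Psi(i/N)$. Lagrange's formula gives
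\[ \max_{[-1,1]}|P|\le\frac1{0.97}\sum_{|i|\le\ell}\frac{(9\ell/2)^{2\ell}}{(\ell+i)!(\ell-i)!}=\frac{(9\ell)^{2\ell}}{0.97\,(2\ell)!}\le160^\ell . \]
The trigonometric polynomial $u(x)=\Psi(x)P(\sin(2\pi Qx))$ has degree less than $N/4$. Define $S$ on $\mathbb{R}/\mathbb{Z}$ by $S=(-1)^iu(i/N)$ on $[(i-1/2)/N,(i+1/2)/N)$. The alternating sum of a trigonometric polynomial of degree less than $N/2$ over the points $i/N$ vanishes. Hence $\widehat S(k)=0$ for $|k|\le N/4$. Also
\[ |S|\le160^\ell,\qquad\|S\|_1\le\frac{160^\ell}{Q},\qquad S=1\textrm{ on }I=[-\ell/N,\ell/N]. \]

Since $L\ge\ell Q$, the integer $j=\lceil L/(\ell Q)\rceil$ is at most $2L/(\ell Q)$. Put
\[ g(x)=\frac{Q}{4\cdot160^\ell}S(jx_1),\qquad U=\{x\in\T:jx_1\in I\}. \]
Then $\widehat g(k)=0$ for $|k|\le L$, $|g|\le\kappa/4$ and $\|g\|_1\le1/4$. The set $U$ has measure $1/(6Q)$ and consists of slabs of width at least $\ell/(12L)$. On $U$ we have $g=Q/(4\cdot160^\ell)\ge c$.

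Let $\mu$ and $\nu$ have densities $g_++\beta\mathds{1}_{U^c}$ and $g_-+\beta\mathds{1}_{U^c}$, where $\beta\in[7/8,12/11]$ is chosen to make the total mass $1$. Then $c\Vol\le\mu\le\kappa\Vol$ and $\mu-\nu=g\Vol$. Moreover, $\nu(U)=0$ and $\mu(U)=160^{-\ell}/24$. Half of the mass in $U$ must travel at least $\ell/(48L)$. As $\ell\le p$,
\[ W_p(\mu,\nu)\ge\frac{\ell}{48L}\left(\frac{160^{-\ell}}{48}\right)^{1/p}\ge\frac{\ell}{CL} . \]
Finally, $\ell\ge\min\{p,\log(\kappa/c)\}/C$.

(iii) Let $B=B(0,1/4)$. Let $\mu$ have density $c$ on $B$ and constant density elsewhere; this constant lies in $[1,2]$. Obtain $\nu$ by pushing the mass in $B$ radially onto $\partial B$. The divergence theorem gives $\int f\dd(\nu-\mu)=(c/d)\int_B\langle\nabla f,x\rangle\dd x$. Hence
\[ \dn{\mu-\nu}{p}\le\frac{c}{4d}\Vol(B)^{1/p} . \]
For $0<s<1$, the mass in $B(0,(1-s)/4)$ must travel at least $s/4$, so
\[ W_p(\mu,\nu)\ge\frac s4\big(c(1-s)^d\Vol(B)\big)^{1/p} . \]
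For $p=\infty$, let $s\to1$. For finite $p$, take $s=p/(p+d)$, so that $(1-s)^{d/p}\ge1/e$ and $ds\ge\min\{p,d\}/2$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{reverse}}}] One direction is Theorem \ref{sobolev}. For the other, assume $\mu\ne\nu$ and take $L=1/W_\infty(\mu,\nu)$. Some coupling of $\mu$ and $\nu$ is then supported on $\{\rho(x,y)\le r\}$. We use a weighted form of the segment inequality of Cheeger and Colding \cite{CC}.

Let $f$ be Lipschitz, let $Kf(x)=\int K(x',x)f(x')\dd x'$, and let $\rho(x,y)\le r$. By \eqref{Kbounds} and \eqref{omega},
\[ |Kf(x)-Kf(y)|\le\frac{C^m}{V(x)^2}\iint\Omega^{-6m}|f(x')-f(y')|\dd x'\dd y',\qquad\Omega=\omega(x,x')\omega(x,y'). \]
Let $z_s$, $0\le s\le1$, be the minimizing geodesic from $x'$ to $y'$. Then $\rho(x',y')\le r\Omega$. Also $\rho(x,z_s)\le\rho(x,x')+\rho(x,y')$, so $\omega(x,z_s)\le\Omega$. By the symmetry between $x'$ and $y'$, the right side above is at most
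\[ \frac{C^mr}{V(x)}\int_{1/2}^1\iint\omega(x,x')^{-2m}\,w(x,z_s)|\nabla f(z_s)|\dd y'\dd x'\dd s . \]
For fixed $x'$ and $s\ge1/2$, \eqref{bishop} shows that $y'\mapsto z_s$ pushes $\Vol$ to a measure at most $2^n\Vol$. Integrating in $y'$ and then in $x'$, we obtain
\[ |Kf(x)-Kf(y)|\le C^mr\int w(x,z)|\nabla f(z)|\dd z . \]
Integrate this over the coupling, and use $\mu\le\kappa\Vol$. The result is $\dn{K*(\mu-\nu)}{\infty}\le C^m\kappa r\le C^m\kappa W_\infty(\mu,\nu)$.
\end{proof}

\subsection{Spherical designs}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{design}}}] We may assume $t\ge d$, since otherwise the upper bound exceeds $\pi$. Let $j=\lfloor(t-d)/2\rfloor$ and $\beta=d/2-1$. For fixed $x$ and uniformly distributed $y$, the variable $z=\sin^2(\rho(x,y)/2)=(1-\langle x,y\rangle)/2$ has density proportional to $z^\beta(1-z)^\beta$.

By \cite[Theorem 3.1.3 and (4.5.3)]{SZE}, the minimum of $\int_0^1u(z)^2z^\alpha(1-z)^\beta\dd z$ over polynomials of degree at most $j$ with $u(0)=1$ is
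\[ \lambda(\alpha)=\frac{\Gamma(\alpha+1)\Gamma(\alpha+2)\,j!\,\Gamma(j+\beta+1)}{\Gamma(j+\alpha+2)\Gamma(j+\alpha+\beta+2)} . \]
Let $u$ be the minimizer for $\alpha=\beta+d$, and let $Z(x,y)$ be $u(z)^2$, normalized to have integral $1$ in each variable. Both $Z$ and $Zz^d$ are polynomials in $y$ of degree at most $t$. Hence $\int Z\dd\nu(y)=1$ and
\[ \int Zz^d\dd\nu(y)\le\frac{\lambda(\beta+d)}{\lambda(\beta)}=\prod_{i=0}^{d-1}\frac{(d/2+i)(d/2+1+i)}{(j+d/2+1+i)(j+d+i)}\le\left(\frac{2d}{t+1}\right)^{2d} . \]
Indeed, the $2d$ factors in the numerator have mean $d$, and each factor in the denominator is at least $(t+1)/2$. Since $\rho\le\pi\sqrt z$, we get $\int Z\rho^{2d}\dd\nu(y)\le\ell^{2d}$ for every $x$, where $\ell=2\pi d/(t+1)$.

Let $E\subseteq\mathrm{supp}\,\nu$ be nonempty, and put $R=2^{1/d}\ell<9d/(t+1)$. Markov's inequality gives
\[ \nu(E)=\int\!\!\int_EZ(x,y)\dd\nu(y)\dd x\le\Vol\{x:\rho(x,E)\le R\}+\int g(\rho(x,E))\dd x, \]
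where $g(s)=\min\{1,(\ell/s)^{2d}\}-\mathds{1}_{\{s\le R\}}$. We have $g\le0$ on $(0,R]$, $g\ge0$ on $(R,\infty)$ and $\int_0^\infty g(s)s^{d-1}\dd s=0$. Thus $\int_0^\infty g(s)h(s)s^{d-1}\dd s\le0$ for every bounded nonincreasing $h$.

Each Voronoi cell of $E$ is star-shaped about its centre. Along a ray that leaves the cell at distance $\tau$, apply the last inequality with $h(s)=(\sin s/s)^{d-1}\mathds{1}_{\{s<\tau\}}$. This shows that $\int g(\rho(x,E))\dd x\le0$. Hence $\nu(E)\le\Vol\{x:\rho(x,E)\le R\}$ for every $E$. By Strassen's theorem \cite{STR}, this condition is equivalent to $W_\infty(\nu,\Vol)\le R$.

For the lower bound, take $\nu$ from Theorem \ref{optimal}(i) with $p=1$ and $L^2=(t+1)(t+d)$. It is exact in degree $t$, and $W_1(\nu,\Vol)>d/(7t)$ for large $t$. Seymour and Zaslavsky \cite{SZ} proved that, for a probability measure of full support on a path-connected compact space, the integrals of finitely many continuous functions equal their averages over some finite set. Apply this to $(1-\varepsilon)\nu+\varepsilon\Vol$ and the polynomials of degree at most $t'$. As $t'\to\infty$ and $\varepsilon\to0$, we obtain spherical $t$-designs whose empirical measures converge to $\nu$ weakly, hence in $W_1$.
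\end{proof}

\subsection{Kronecker sequences}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{kronecker}}}] Implied constants depend only on $\alpha$. Let $H_0$ be the largest power of $2$ with $H_0^d\le N$. Fix a smooth radial function $\psi$ on $\mathbb{R}^d$ that equals $1$ for $|\xi|\le1/2$ and $0$ for $|\xi|\ge1$. For $H=1,2,4,\ldots,H_0$, define the vector fields
\[ \Theta_H(x)=\sum_{k\ne0}\left(\psi\Big(\frac{k}{2H}\Big)-\psi\Big(\frac kH\Big)\right)\frac{k\,e^{2\pi i\langle k,x\rangle}}{2\pi i|k|^2},\qquad S_H(x)=\sum_{j=1}^N\Theta_H(x-j\alpha). \]
Let $v=N^{-1}\sum_HS_H$. Its divergence has the same Fourier coefficients as $\nu_N-\Vol$ for $|k|\le H_0$. Take $K=K_{L,d+1}$ with $L=2\pi H_0$. This is a convolution kernel, so $K*(\nu_N-\Vol)=\mathrm{div}(K*v)$. Theorem \ref{sobolev} gives
\begin{equation}\label{kron}
W_\infty(\Vol,\nu_N)\ll\frac1{H_0}+\frac1N\sum_H\|S_H\|_\infty .
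\end{equation}

We claim that $\|S_H\|_\infty\ll H^{d-1}$. Poisson summation gives $|\Theta_H(x)|\ll H^{d-1}(1+H\|x\|)^{-d-1}$. By Khintchine's transference principle \cite[Chapter V]{CA}, $\|j\alpha\|\gg j^{-1/d}$ for $j\ge1$. So any $H^d$ consecutive points $j\alpha$ are $\gg1/H$ apart, and the corresponding terms of $S_H$ add up to $O(H^{d-1})$. It follows that $S_H(x)-S_H(x-l\alpha)\ll H^{d-1}$ for $0\le l<H^d$.

It remains to bound the average of $S_H(x-l\alpha)$ over these $l$. Summing two geometric series in each Fourier coefficient shows that this average is
\[ \ll\sum_{H/2\le|k|\le2H}\frac{1}{H\cdot H^d\|\langle k,\alpha\rangle\|^2}\ll H^{d-1}, \]
because the numbers $\langle k,\alpha\rangle$ with $|k|\le2H$, including $k=0$, are $\gg H^{-d}$ apart modulo $1$. This proves the claim. Since $d\ge2$, the right side of \eqref{kron} is $\ll H_0^{-1}+H_0^{d-1}/N\ll N^{-1/d}$.
\end{proof}

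\end{document}
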